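\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reachable targets for Hamilton-Jacobi equations]{Reachable targets for Hamilton-Jacobi equations: the optimal semiconcavity criterion and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every target that the equation $\partial_tu+H(D_xu)=0$ reaches at time $T$ satisfies $D^2u_T\le (TH_{pp}(Du_T))^{-1}$.
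Esteve and Zuazua proved the converse in dimension one and for quadratic $H$, and asked about general convex Hamiltonians.
We show that the inequality implies reachability at time $\kappa T$, where $\kappa\in[0,1]$ is given by an explicit formula, and that no local criterion gives a larger time.
In dimension $n\ge2$ we have $\kappa=1$ only for quadratic $H$, and $\kappa>0$ only if $H_{pp}$ lies between two positive constants.
The converse does hold, for every $H$ and every $n$, for differentiable targets.
We also give a necessary and sufficient second-order condition for reachability by a classical solution.
We then prove that the obstacle problem for the semiconcave envelope is always uniquely solvable, and compare its solution sharply with the backward-forward projection.
Finally, for Hamiltonians $H(x,p)$ with bounded $H_x$ and $n\ge2$, we determine when reachability is a local property.
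\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the final states of the problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\partial_tu+H(D_xu)=0, & \text{in }(0,T)\times\R^n,\\
u(0,\cdot)=u_0\in\Lip(\R^n),
\end{array}\right.
\end{equation}
under the hypotheses
\begin{equation}\label{CondH}
H\in C^2(\R^n),\qquad H_{pp}>0\ \text{ in }\R^n,\qquad \lim_{|p|\to\infty}H(p)/|p|=+\infty .
\end{equation}
Let $S_T^+u_0$ be the viscosity solution at time $T$. Let $S_T^-u_T$ be the value at time $0$ of the backward viscosity solution with terminal condition $u_T$ (see \cite{BCJS} and \eqref{Hopf} below).
The elements of $\RR_T:=S_T^+(\Lip(\R^n))$ are the \emph{reachable targets}. Recognizing them is the first step in the inverse design problem for \eqref{HJ}.

Put $A(p):=H_{pp}(p)^{-1}$. Every reachable target satisfies, in the viscosity sense, the inequality
\begin{equation}\label{ineq}
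D^2u_T\le \frac{A(Du_T)}{T}\qquad\text{in }\R^n
\end{equation}
(see \cite{EZ,LS}). Esteve and Zuazua \cite[Theorems 2.2 and 2.5]{EZ} proved two results when $n=1$ or $H$ is quadratic.
The first is that \eqref{ineq} characterizes $\RR_T$. The second is that $S_T^+S_T^-u_T$ is the unique viscosity solution of the obstacle problem
\begin{equation}\label{obst}
\min\Big\{v-u_T,\ -\lambda_n\Big[D^2v-\frac{A(Dv)}{T}\Big]\Big\}=0,
\end{equation}
where $\lambda_n$ denotes the largest eigenvalue.
In \cite[Section 7]{EZ} they asked whether both results hold for all $H$ satisfying \eqref{CondH}, and whether a similar inequality exists when $H$ depends on $x$.
We address these questions in four steps.
\begin{enumerate}
\item We compute the largest time at which all solutions of \eqref{ineq} are reachable, for any prescribed open convex set of gradients (Theorem \ref{T1}). For $n\ge2$ and unrestricted gradients, this time equals $T$ only if $H$ is quadratic (Theorem \ref{T2}).
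\item For all $H$ and $n$, we characterize by a second-order inequality the targets that are reached without shocks (Theorem \ref{T3}).
\item We solve \eqref{obst} for all $H$ and $n$, and place its solution between two backward-forward projections, with optimal times (Theorem \ref{T4}).
\item For $H(x,p)$ with bounded $H_x$ and $n\ge 2$, we show that the only possible local criterion is concavity of $u_T$ minus a fixed function. For $H=\frac12|p|^2+V(x)$, a local criterion exists only if $V$ is affine (Theorem \ref{T5}).
\end{enumerate}

The exact criteria known for general Hamiltonians are global.
Besides the fixed-point condition $S_T^+S_T^-u_T=u_T$ of \cite{EZ}, there are the touching criterion of Esteve-Yag\"ue and Zuazua \cite{EZ2} and the criterion of Cannarsa, Cheng and Hong \cite{CCH} on compact manifolds. See \cite{CPS} for space-dependent problems on the line.
A semiconcave target is known to be reached by a classical solution for a short time \cite{ACN,Be}.

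In the language of optimal transport, reachable targets are $c$-concave functions for the cost $c=TH^*((x-y)/T)$.
Under the Ma-Trudinger-Wang condition \cite{MTW} or its weak form, and on suitable domains, local $c$-concavity implies global $c$-concavity; see Trudinger and Wang \cite{TW}, Kim and McCann \cite{KM}, and Loeper and Trudinger \cite{LT}.
A global support theorem on compact Riemannian manifolds is given in \cite{OA}.
The weak condition corresponds to the value $\kappa=1$ of our constant, and that case of Theorem \ref{T1}(i) is a viscosity version of these results.
Loeper \cite{Lo} showed that, without the condition, a minimum of $c$-affine functions has supergradients that give no $c$-support. This is the starting point of our counterexamples; see also \cite{Je} for a related necessity theorem.
To our knowledge, the optimal time and the rigidity theorems below are new.

Section \ref{SecResults} states the results and Section \ref{SecExamples} illustrates them.
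Section \ref{SecBackward} treats backward solutions and proves Theorem \ref{T3}.
Theorems \ref{T1} and \ref{T2} are proved in Section \ref{SecTime}, Theorem \ref{T4} in Section \ref{SecEnv}, and Theorem \ref{T5} in Section \ref{SecX}.
Section \ref{SecConcl} lists what remains open.

\section{Main results}\label{SecResults}

Except in Subsection \ref{SubX} and Section \ref{SecX}, $H$ satisfies \eqref{CondH}. Throughout, $T>0$.

\subsection{Reachability criteria}
We use three further classes of Lipschitz targets.
\begin{itemize}
\item $u_T\in\CC_T$ if $u_T=u(T,\cdot)$ for some $u\in\Lip([0,T]\times\R^n)$ that is a $C^1$ solution of the equation in $(0,T)\times\R^n$.
\item $u_T\in\RR_T^{\rm loc}$ if every point has a neighbourhood on which $u_T$ agrees with an element of $\RR_T$.
\item $u_T\in\VV_T$ if it is a viscosity solution of \eqref{ineq}. This means that $D^2\varphi(x)\le A(D\varphi(x))/T$ whenever $\varphi\in C^2$ and $u_T-\varphi$ has a local minimum at $x$.
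\end{itemize}
They satisfy $\CC_T\subset\RR_T\subset\RR_T^{\rm loc}\subset\VV_T$.
Any local condition that holds on $\RR_T$ also holds on $\RR_T^{\rm loc}$.

Let $P\subset\R^n$ be nonempty and convex. We write $\Lip_P$ for the Lipschitz functions whose gradient lies almost everywhere in some compact convex subset of $P$.
Set $a(p,\xi):=A(p)\xi\cdot\xi$ and
\begin{equation}\label{kappa}
\kappa(P):=\inf\ \frac{a\big(\sum_is_ip_i,\,\xi\big)}{\sum_is_i\,a(p_i,\xi)}\ \in[0,1].
\end{equation}
The infimum runs over all $\xi\ne0$ and all finite convex combinations of points $p_i\in P$ \emph{lying on a common hyperplane orthogonal to $\xi$}.
Note that $\kappa$ decreases as $P$ grows and is positive for bounded $P$. It equals $1$ if $P$ is a point, if $n=1$, or if $H_{pp}$ is constant.
We denote the superdifferential by $D^+$.

\begin{theorem}\label{T1}
\leavevmode
\begin{enumerate}
\item[(i)] Every $u_T\in\VV_T$ belongs to $\CC_\tau$, and hence to $\RR_\tau$, for
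$$0<\tau\le T\inf_{x\in\R^n}\kappa\big(D^+u_T(x)\big).$$
In particular, $\VV_T\cap\Lip_P\subset\CC_\tau$ for $0<\tau\le\kappa(P)T$.
\item[(ii)] Let $P$ be open and convex, and let $\kappa(P)T<\tau\le T$. Then $\Lip_P$ contains a target in $\RR_T^{\rm loc}\setminus\RR_\tau$ and a target in $\RR_T\setminus\CC_\tau$.
\end{enumerate}
\end{theorem}

Thus, for targets with gradients in an open convex set $P$, inequality \eqref{ineq} guarantees reachability up to time $\kappa(P)T$. No local necessary condition guarantees more.
Taking $D^+u_T(x)$ to be a point in (i) gives the following.

\begin{corollary}\label{CorC1}
In any dimension, a differentiable Lipschitz target is reachable at time $T$ if and only if it is a viscosity solution of \eqref{ineq}.
\end{corollary}

Next we evaluate the constant for unrestricted gradients. Let $\rho\in[0,1]$ be the largest number such that $\rho H_{pp}(p)\le H_{pp}(q)$ for all $p,q$. Equivalently, $\rho=\inf a(p,\xi)/a(q,\xi)$ over all $p$, $q$ and $\xi\neq0$.

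\begin{theorem}\label{T2}
We have
\begin{equation}\label{kappaRn}
\kappa(\R^n)=\inf\Big\{\frac{a(p,\xi)}{a(q,\xi)}\ ;\ \xi\ne0,\ (p-q)\cdot\xi=0\Big\}.
\end{equation}
If $n\ge2$, then $\rho\le\kappa(\R^n)\le\sqrt\rho$.
\end{theorem}

Neither bound can be improved (Example \ref{Ex2}). Since $\rho=1$ means that $H_{pp}$ is constant, the two theorems answer the first question of \cite{EZ}.

\begin{corollary}\label{CorRigid}
For $n\ge2$, each of the equalities $\VV_T=\RR_T$, $\RR_T^{\rm loc}=\RR_T$ and $\RR_T=\CC_T$ holds if and only if $H$ is a polynomial of degree two.
Moreover, $\VV_T\subset\RR_\tau$ for some $\tau>0$ if and only if $\lambda I\le H_{pp}\le\Lambda I$ on $\R^n$ for some constants $0<\lambda\le\Lambda$.
\end{corollary}

\begin{remark}
The equality $\kappa(P)=1$ says that $a(\cdot,\xi)$ is concave along the segments of $P$ orthogonal to $\xi$. This is the weak Ma-Trudinger-Wang condition, in the form given in \cite{LT} for $C^2$ costs.
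\end{remark}

\subsection{Reachability by classical solutions}
Inequality \eqref{ineq} tests nothing at the corners of $u_T$. Imposing it on every supergradient gives an exact criterion for the class $\CC_T$.

\begin{theorem}\label{T3}
A Lipschitz function $u_T$ belongs to $\CC_T$ if and only if, for every $x\in\R^n$, the set $D^+u_T(x)$ is nonempty and every $p\in D^+u_T(x)$ satisfies
\begin{equation}\label{J}
u_T(x+h)\le u_T(x)+p\cdot h+\frac{a(p,h)}{2T}+o(|h|^2)\qquad\text{as }h\to0.
\end{equation}
\end{theorem}

We call this condition $(J_T)$. No uniformity in $x$ or $p$ is required of the remainder.

\subsection{Semiconcave envelopes}
Viscosity solutions of \eqref{obst} are defined as in \cite{EZ}.
The Lipschitz supersolutions are the functions $v\in\VV_T$ with $v\ge u_T$.
A Lipschitz function $w$ is a subsolution if $w(x)\le u_T(x)$ whenever $w-\varphi$ has a local maximum at $x$, with $\varphi\in C^2$ and $D^2\varphi(x)<A(D\varphi(x))/T$.

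\begin{theorem}\label{T4}
\leavevmode
\begin{enumerate}
\item[(i)] For every $u_T\in\Lip(\R^n)$, problem \eqref{obst} has a unique Lipschitz viscosity solution $E_Tu_T$. It is the smallest element of $\VV_T$ above $u_T$.
\item[(ii)] We have $E_Tu_T\le S_T^+S_T^-u_T$, with equality if $E_Tu_T$ is differentiable. If $u_T\in\Lip_P$ and $0<\tau\le\kappa(P)T$, then
\begin{equation}\label{lower}
S_\tau^+S_\tau^-u_T\le E_Tu_T .
\end{equation}
\item[(iii)] If $P$ is open and convex and $\kappa(P)T<\tau\le T$, then \eqref{lower} fails for some $u_T\in C^\infty(\R^n)\cap\Lip_P$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The projection $S_T^+S_T^-u_T$ solves \eqref{obst} for every Lipschitz target, or for every smooth Lipschitz target, if and only if $n=1$ or $H$ is a polynomial of degree two.
\end{corollary}

\subsection{Hamiltonians depending on the space variable}\label{SubX}
Now let $H=H(x,p)$ satisfy
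\begin{equation}\label{CondHx}
H\in C^2(\R^n\times\R^n),\quad H_{pp}>0,\quad |H_x|\le M,\quad \lim_{|p|\to\infty}H(0,p)/|p|=+\infty,
\end{equation}
for some constant $M$. Let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$, and set
$$
c(y,x):=\min\Big\{\int_0^TL(\gamma,\dot\gamma)\,ds\ ;\ \gamma(0)=y,\ \gamma(T)=x\Big\}.
$$
The solution operator is given by the Lax-Oleinik formula $S_T^+u_0=\min_y[u_0(y)+c(y,\cdot)]$. The classes $\RR_T$ and $\RR_T^{\rm loc}$ are defined as before.

\begin{theorem}\label{T5}
Let $n\ge2$ and assume \eqref{CondHx}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\RR_T^{\rm loc}=\RR_T$;
\item[(ii)] $c(y,\cdot)-c(0,\cdot)$ is affine for every $y$;
\item[(iii)] $\RR_T=\{u_T\in\Lip(\R^n)\,;\ u_T-\alpha\text{ is concave}\}$ for some function $\alpha$.
\end{enumerate}
If $H=\frac12|p|^2+V(x)$, they hold if and only if $V$ is affine.
\end{theorem}

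There is no smallness assumption on $T$, so conjugate points are allowed.

\section{Examples}\label{SecExamples}

In both examples $n\ge2$.

\begin{example}
Let $H(p)=\frac12|p|^2+\frac1{12}p_n^4$, so that
$$a(p,\xi)=\xi_1^2+\dots+\xi_{n-1}^2+\frac{\xi_n^2}{1+p_n^2}.$$
The function $(1+s^2)^{-1}$ is concave for $|s|\le1/\sqrt3$ and strictly convex beyond.
Hence $\kappa=1$ on the closed ball of radius $1/\sqrt3$. On every larger open ball $\kappa<1$, as one sees by taking $\xi=e_1+e_n$ and a short segment of direction $e_1-e_n$.
So \eqref{ineq} characterizes reachability among targets with Lipschitz constant at most $1/\sqrt3$, and this threshold is optimal.

Here $\rho=0$. Therefore, for every $\tau>0$, some target is locally reachable at time $T$ but is not reachable at time $\tau$.
\end{example}

\begin{example}\label{Ex2}
If $H(p)=\frac12(p_1^2+\dots+p_{n-1}^2)+h(p_n)$, take $\xi=e_n+\eps e_1$ in \eqref{kappaRn} and let $\eps\to0$. This gives $\kappa(\R^n)=\inf h''/\sup h''=\rho$.

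For the other bound, fix $\Lambda>1$ and let $H(p)=h(|p|)$, with $h'(0)=0$ and $h''$ continuous.
Let $h''$ have range $[1,\Lambda]$ on $[1,1+\delta]$ and range $[1/\Lambda,1]$ on $[R,R+\delta]$, and let $h''=1$ elsewhere.
Then $\rho=\Lambda^{-2}$ and $h'(r)/r=1+O(\delta)$. For $|\xi|=1$, $r=|p|>0$ and $m=p\cdot\xi$,
$$a(p,\xi)=\frac{m^2}{r^2h''(r)}+\Big(1-\frac{m^2}{r^2}\Big)\frac r{h'(r)}.$$
As $\delta\to0$ and $R\to\infty$, these values lie in $[1/\Lambda,1+o(1)]$ for $|m|\le1+\delta$, and in $[1-o(1),\Lambda]$ otherwise. Hence $\kappa(\R^n)\to1/\Lambda=\sqrt\rho$.
\end{example}

\section{Backward solutions and classical reachability}\label{SecBackward}

\subsection{Hopf-Lax formulas and semiconcave functions}
The Legendre transform $L=H^*$ is $C^2$ and superlinear, with $DL=(H_p)^{-1}$ and $D^2L(H_p(p))=A(p)$.
Put $\phi_{t,y}(x):=tL((x-y)/t)$. Then
\begin{equation}\label{phi}
D\phi_{t,y}(x)=p\iff y=x-tH_p(p),\qquad\text{and in that case }\ D^2\phi_{t,y}(x)=\frac{A(p)}t.
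\end{equation}
By convexity of $L$,
\begin{equation}\label{triangle}
\phi_{t+s,y}(x)\le\phi_{t,y}(z)+\phi_{s,z}(x),\qquad\text{with equality if }\ z=y+\tfrac t{t+s}(x-y).
\end{equation}
The Hopf-Lax formulas are
\begin{equation}\label{Hopf}
S_t^+u(x)=\min_y\,[u(y)+\phi_{t,y}(x)],\qquad S_t^-u(y)=\max_x\,[u(x)-\phi_{t,y}(x)].
\end{equation}
Let $K$ be compact and convex, with support function $\sigma_K$. Then $u\in\Lip_K$ if and only if $u(x+h)\le u(x)+\sigma_K(h)$ for all $x,h$. In that case $D^+u(x)\subset K$ for all $x$.

We use the following standard facts; see \cite{CS} and \cite[Section 4]{EZ}.

\begin{property}\label{Basic}
\leavevmode
\begin{enumerate}
\item[(a)] $S_t^+$ and $S_t^-$ are order-preserving semigroups that commute with translations and with the addition of constants. They preserve each $\Lip_K$, and $\|S_t^\pm u-u\|_\infty\le Ct$ with $C$ depending only on $H$ and $\Lip(u)$.
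\item[(b)] $\RR_t$ contains the affine functions and is stable under finite minima and the addition of constants. The smallest element of $\RR_t$ above $u$ is $S_t^+S_t^-u$.
\item[(c)] Let $u=S_t^+u_0$, and let $y$ be a minimizer in \eqref{Hopf} at $x$. Then $u-\phi_{t,y}$ has a global maximum at $x$. If $u$ is differentiable at $x$, then $y=x-tH_p(Du(x))$.
\item[(d)] Let $u\in\VV_T$ be $\ell$-Lipschitz, and let $A(p)\le\Lambda I$ for $|p|\le\ell$. Then $u-\Lambda|x|^2/(2T)$ is concave. Hence $D^+u(x)$ is nonempty, compact and convex, and $D^+u$ has closed graph. Also, $u$ is differentiable wherever a $C^1$ function touches it from below.
\end{enumerate}
\end{property}

Item (d) follows from the viscosity characterization of concavity \cite{Ob}: a continuous function is concave if all $C^2$ functions touching it from below have nonpositive Hessian at the contact point.
Item (c) and \eqref{phi} give $\RR_T^{\rm loc}\subset\VV_T$.

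By \eqref{phi}, inequality \eqref{J} at $(x,p)$ is equivalent to the following statement:
\begin{equation}\label{Jphi}
u_T-\phi_{t,\,x-tH_p(p)}\ \text{ has a local maximum at $x$, for every }t\in(0,T).
\end{equation}
In particular, $(J_T)$ implies $u_T\in\VV_T$.

\subsection{Proof of Theorem \ref{T3}}
We start with the short-time regularization known from \cite{ACN,Be}, in a form that can be iterated.

\begin{lemma}\label{Step}
For every $\ell>0$ there is $\theta\in(0,1]$, independent of $T$, with the following property. Let $u\in\VV_T$ be $\ell$-Lipschitz and let $0<s<\theta T$.
Then for each $y$ there is exactly one point $x=x(s,y)$ such that $p:=D\phi_{s,y}(x)\in D^+u(x)$, and it is the unique maximizer of $u-\phi_{s,y}$.
The map $x(s,y)$ is continuous. The function $W(s,y):=S_s^-u(y)$ is $C^1$ on $(0,\theta T)\times\R^n$, with $D_yW=p$ and $\partial_sW=H(p)$.
\end{lemma}

\begin{proof}
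Choose $R,\lambda,\Lambda>0$ so that $|H_p|\le R$ and $A\le\Lambda I$ on $\overline{B_\ell(0)}$, and $D^2L\ge\lambda I$ on $\overline{B_R(0)}$. Put $\theta=\lambda/\Lambda$.
By \eqref{phi}, every $x$ with $D\phi_{s,y}(x)\in D^+u(x)$ lies in $\overline{B_{sR}(y)}$.
On this ball $u-\phi_{s,y}$ is strictly concave, by Property \ref{Basic}(d), so there is at most one such $x$. Every maximizer is such a point.
Unique and locally bounded maximizers depend continuously on the parameters, so we may differentiate the maximum in \eqref{Hopf}. This gives the two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $u=u_T$, and take $\theta$ for some $\ell\ge\Lip(u)$.

\emph{Step 1: if $u$ satisfies $(J_T)$ and $0<s<\theta T$, then $v:=S_s^-u$ satisfies $(J_{T-s})$.}
By Lemma \ref{Step}, $v$ is $C^1$. Fix $y$, and let $x=x(s,y)$ and $p=Dv(y)\in D^+u(x)$.
For $s<t<T$ put $y_t=x-tH_p(p)=y-(t-s)H_p(p)$.
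By \eqref{Jphi}, $u\le k+\phi_{t,y_t}$ near $x$, with equality at $x$, for some constant $k$.
If $y'$ is close to $y$, then $x'=x(s,y')$ is close to $x$, and \eqref{triangle} gives
$$
v(y')=u(x')-\phi_{s,y'}(x')\le k+\phi_{t,y_t}(x')-\phi_{s,y'}(x')\le k+\phi_{t-s,y_t}(y').
$$
Equality holds for $y'=y$. This is \eqref{Jphi} for $v$ at $(y,p)$, with $T-s$ in place of $T$.

\emph{Step 2: $(J_T)$ implies $u\in\CC_T$.}
All the functions $S_s^-u$ are $\ell$-Lipschitz. Consider the set of $s_0\in[0,T)$ for which $S_{s_0}^-u$ satisfies $(J_{T-s_0})$.
It contains $0$. By Step 1, with each $s_0$ it contains $[s_0,s_0+\theta(T-s_0))$. It is therefore all of $[0,T)$.
By Lemma \ref{Step}, $W$ is a $C^1$ solution of $\partial_sW=H(D_yW)$ for $s_0<s<s_0+\theta(T-s_0)$, and these intervals cover $(0,T)$.
So $W(T-t,x)$ is the required classical solution.

\emph{Step 3: $u\in\CC_T$ implies $(J_T)$.}
Let $w$ be a classical solution with $w(T,\cdot)=u$. It is both a forward and a backward viscosity solution, so $w(t,\cdot)=S_t^+w(0,\cdot)=S_{T-t}^-u$. In particular $u\in\VV_T$, and $D^+u(x)\neq\emptyset$ for all $x$.
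Take $p\in D^+u(x)$ and $0<s<\theta T$, and put $y=x-sH_p(p)$. Lemma \ref{Step} gives
$$w(T-s,y)=u(x)-sL(H_p(p)),\qquad D_xw(T-s,y)=p.$$
By Property \ref{Basic}(c), $w(T-s,y)=w(0,y_0)+(T-s)L(H_p(p))$, where $y_0=x-TH_p(p)$.
Thus $u(x)=w(0,y_0)+\phi_{T,y_0}(x)$, while $u\le w(0,y_0)+\phi_{T,y_0}$ everywhere. Expanding $\phi_{T,y_0}$ at $x$ gives \eqref{J}.
\end{proof}

\section{The optimal reachability time}\label{SecTime}

\subsection{Proof of Theorem \ref{T1}(i)}
The following estimate implies $(J_\tau)$ for every $\tau$ in the stated range. Part (i) then follows from Theorem \ref{T3}.

\begin{proposition}\label{Local}
Let $u\in\VV_T$, $p\in K:=D^+u(x_0)$ and $0<t<\kappa(K)T$. Then
$$
u(x_0+h)<u(x_0)+p\cdot h+\frac{a(p,h)}{2t}\qquad\text{for all small }h\ne0.
$$
\end{proposition}

\begin{proof}
The idea is to restrict the inequality to a parabola whose acceleration compensates for the variation of $A$ over $K$.
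Assume $x_0=0$, and put $B=A(p)/t$ and $\Psi(x)=u(x)-u(0)-p\cdot x-\frac12Bx\cdot x$. By semiconcavity, $\Psi(x)\le C|x|^2$.
Suppose that $\Psi(x_k)\ge0$, where $r_k=|x_k|$ is positive and tends to $0$. We may assume that $\xi_k=x_k/r_k$ converges to some $\xi$.

\emph{Step 1: the acceleration.}
Let $F=\{q\in K\,;\ (q-p)\cdot\xi=0\}$. The convex hull of $\{(q,a(q,\xi)/T)\,;\ q\in F\}$ is compact.
By \eqref{kappa} and the choice of $t$, it does not meet the half-line $\{p\}\times[B\xi\cdot\xi,\infty)$. Separate the two sets strictly by a linear form.
The hull contains the point $(p,a(p,\xi)/T)$, which lies below the half-line, so the last coefficient of the form is positive.
We obtain $\zeta\in\R^n$ and $\delta>0$ such that
\begin{equation}\label{sep}
\frac{a(q,\xi)}T+\zeta\cdot(q-p)\le B\xi\cdot\xi-2\delta\qquad\text{for all }q\in F.
\end{equation}

\emph{Step 2: the test function.}
For $0\le s\le r_k$ set
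$$
\gamma_k(s)=s\xi_k+\tfrac12s(s-r_k)\zeta,\qquad\psi_k(s)=\tfrac\delta2s(r_k-s).
$$
Then $\ddot\gamma_k=\zeta$, and $\dot\gamma_k\to\xi$ uniformly.
The function $\Psi\circ\gamma_k-\psi_k$ vanishes at $0$, is nonnegative at $r_k$, and is negative for small $s>0$. So all its minimizers lie in $(0,r_k)$.
Consequently, for $\eps_k$ small enough, the minimum of
$$
\Psi(\gamma_k(s)+z)-\psi_k(s)+|z|^2/\eps_k\qquad\text{over }\ 0\le s\le r_k,\ z\in\xi^\perp,\ |z|\le r_k
$$
is attained at an interior point $(s_k,z_k)$.
For large $k$, the map $(s,z)\mapsto\gamma_k(s)+z$ is a local diffeomorphism. Hence the identity
\begin{equation}\label{chi}
\chi_k(\gamma_k(s)+z)=\psi_k(s)-|z|^2/\eps_k
\end{equation}
defines a smooth function $\chi_k$ near $\bar x_k=\gamma_k(s_k)+z_k$, and $\Psi-\chi_k$ has a local minimum at $\bar x_k$.
Therefore $u$ is differentiable at $\bar x_k$. With $q_k=Du(\bar x_k)$, we have
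$$
D\chi_k(\bar x_k)=q_k-p-B\bar x_k,\qquad B+D^2\chi_k(\bar x_k)\le A(q_k)/T.
$$

\emph{Step 3: passing to the limit.}
Write $e_k=\dot\gamma_k(s_k)$. Differentiating \eqref{chi} once and twice in $s$ gives
$$
|D\chi_k(\bar x_k)\cdot e_k|\le\delta r_k,\qquad D^2\chi_k(\bar x_k)e_k\cdot e_k+D\chi_k(\bar x_k)\cdot\zeta=-\delta.
$$
Since $\bar x_k\to0$, a subsequence of $q_k$ converges to some $q\in K$. The first relation shows that $q\in F$.
The second, combined with the matrix inequality above, gives
$$B\xi\cdot\xi-\delta-\zeta\cdot(q-p)\le a(q,\xi)/T.$$
This contradicts \eqref{sep}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(ii)}
Since $\kappa(P)<1$, we have $n\ge2$. We build a reachable target with a ridge along which it is too convex for time $\tau$. We then cut one side of the ridge and leave the other unchanged.

\emph{Step 1: a simplex of gradients.}
There are a unit vector $\xi$ and a convex combination $\bar p=\sum s_ip_i$, with the $p_i\in P$ on a hyperplane $\Pi$ orthogonal to $\xi$, such that
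\begin{equation}\label{strict}
\hat\alpha:=\sum_is_i\alpha_i>\beta:=\frac{a(\bar p,\xi)}\tau\ge\alpha:=\frac{a(\bar p,\xi)}T,\qquad\text{where }\alpha_i:=\frac{a(p_i,\xi)}T.
\end{equation}
Among the weights with barycenter $\bar p$, choose an extreme point that maximizes $\sum s_i\alpha_i$. The points carrying positive weight are then affinely independent.
Since $P$ is open, we can complete them to $n$ affinely independent points of $P\cap\Pi$.
A small change of the weights, and hence of $\bar p$, makes all $n$ weights positive and preserves \eqref{strict}.

The vectors $\eta_i=p_i-\bar p$ span $\xi^\perp$, and up to a factor their only linear relation is $\sum s_i\eta_i=0$. Hence there is $c_0>0$ with $\min_i\eta_i\cdot X\le-c_0|X|$ on $\xi^\perp$.
Since $\sum s_i(\hat\alpha-\alpha_i)=0$, there is also $X^*\in\xi^\perp$ with $\eta_i\cdot X^*=(\hat\alpha-\alpha_i)/2$ for all $i$.

\emph{Step 2: building blocks.}
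Fix a compact convex set $K\subset P$ whose interior contains all the $p_i$. For $p$ in the interior of $K$, put $y_p=-TH_p(p)$ and
$$f_p:=S_T^+[\sigma_K(\cdot-y_p)]-\phi_{T,y_p}(0)\in\RR_T\cap\Lip_K.$$
For $x$ near $0$ we have $q:=D\phi_{T,y_p}(x)\in K$. By convexity of $L$,
$$\phi_{T,y}(x)\ge\phi_{T,y_p}(x)-q\cdot(y-y_p)\ge\phi_{T,y_p}(x)-\sigma_K(y-y_p)\qquad\text{for all }y.$$
So $f_p=\phi_{T,y_p}-\phi_{T,y_p}(0)$ near $0$. In particular $f_p$ is $C^2$ there, with $f_p(0)=0$, $Df_p(0)=p$ and $D^2f_p(0)=A(p)/T$.

Choose $N\ge2$, and then $m$ and $R$, such that
\begin{equation}\label{constants}
\hat\alpha N^2>4\hat\alpha+\beta(N+2)^2,\qquad m=\hat\alpha N^2,\qquad c_0(R-9|X^*|)>\tfrac92\hat\alpha.
\end{equation}
For small $\eps>0$, the following functions belong to $\RR_T\cap\Lip_K$:
$$
f=\min_if_{p_i},\qquad g=f_{\bar p}+\tfrac12\eps^2(\hat\alpha-\alpha),\qquad w(x)=\min\{f(x),\ \bar p\cdot x+m\eps(3\eps-x\cdot\xi)\}.
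$$

\emph{Step 3: rescaling.}
Write $x=\eps^2X+\eps Z\xi$ with $X\in\xi^\perp$ and $Z\in\R$. For a function $v$, set $v^\eps(X,Z)=\eps^{-2}(v(x)-\bar p\cdot x)$.
By Taylor's formula, as $\eps\to0$ we have, locally uniformly,
\begin{align*}
f^\eps&\to F:=\min_i\big(\eta_i\cdot X+\tfrac12\alpha_iZ^2\big)=\tfrac12\hat\alpha Z^2+\min_i\eta_i\cdot(X-Z^2X^*),\\
g^\eps&\to G(Z):=\tfrac12\alpha Z^2+\tfrac12(\hat\alpha-\alpha),\\
w^\eps&\to\min\{F,\ m(3-Z)\}.
\end{align*}

Since $\bar p$ is a convex combination of the $p_i$, it belongs to $D^+f(0)$.
As $F(X^*,1)=\hat\alpha/2>\beta/2$, inequality \eqref{J} with time $\tau$ fails for $f$ at $(0,\bar p)$.
By Theorem \ref{T3}, $f\in\RR_T\setminus\CC_\tau$. This is the second required target.

\emph{Step 4: cutting.}
Let $Q_\eps$ be the set of points $x$ with $|X|<R$ and $0<Z<3$.
On each of the faces $Z=0$, $Z=3$ and $|X|=R$ we have $\min\{F,m(3-Z)\}\le0<G$.
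So $w<g$ on $\partial Q_\eps$ for small $\eps$. Define
$$
u:=\min\{w,g\}\ \text{ in }Q_\eps,\qquad u:=w\ \text{ outside }Q_\eps.
$$
Near each point, $u$ agrees with $w$ or with $\min\{w,g\}$. Hence $u\in\RR_T^{\rm loc}\cap\Lip_K$.

\emph{Step 5: $u\notin\RR_\tau$ for small $\eps$.}
Let $x_1\in Q_\eps$ and $x_2\notin Q_\eps$ be the points with coordinates $(4X^*,2)$ and $(N^2X^*,-N)$.
The limits of $w^\eps$ at these coordinates are $2\hat\alpha$ and $\hat\alpha N^2/2$.
Since $G(2)<2\hat\alpha$, we have $u=g$ near $x_1$. Thus
$$
q_\eps:=Du(x_1)=\bar p+\frac{2\eps}TA(\bar p)\xi+o(\eps),\qquad x_2-x_1=-(N+2)\eps\xi+O(\eps^2).
$$
Suppose $u\in\RR_\tau$. By Property \ref{Basic}(c), $u-\phi_{\tau,y}$ has a global maximum at $x_1$, for $y=x_1-\tau H_p(q_\eps)$.
On the segment $[x_1,x_2]$, $D^2\phi_{\tau,y}$ tends uniformly to $A(\bar p)/\tau$. Hence
$$
u(x_2)\le u(x_1)+q_\eps\cdot(x_2-x_1)+\tfrac12\beta(N+2)^2\eps^2+o(\eps^2).
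$$
If this held along a sequence $\eps\to0$, then subtracting $\bar p\cdot x_2$ and dividing by $\eps^2$ would give
$$
\tfrac12\hat\alpha N^2\le G(2)-2\alpha(N+2)+\tfrac12\beta(N+2)^2<2\hat\alpha+\tfrac12\beta(N+2)^2 .
$$
This contradicts \eqref{constants}. \qed

\subsection{Proof of Theorem \ref{T2}}
Write $\kappa=\kappa(\R^n)$. The denominator in \eqref{kappa} is at most $\max_ia(p_i,\xi)$, so $\kappa$ is at least the right-hand side of \eqref{kappaRn}.
Conversely, let $(p-q)\cdot\xi=0$ and $0<s<1$. Write $p=(1-s)q+sq'$, where $q'$ lies on the same hyperplane. Since $a(q',\xi)>0$, we get
$\kappa\le a(p,\xi)/((1-s)a(q,\xi))$.
Letting $s\to0$ proves \eqref{kappaRn}, and $\rho\le\kappa$ follows.

Now let $n\ge2$ and $\kappa>0$. The norms $|\xi|_p:=a(p,\xi)^{1/2}$ satisfy
\begin{equation}\label{norms}
\sqrt\kappa\,|\xi|_p\le|\xi|_q\qquad\text{whenever }(p-q)\cdot\xi=0.
\end{equation}
Fix $p,p'\in\R^n$, a unit vector $\xi$, and a unit vector $\zeta\perp\xi$.
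The function $r(s)=\zeta\cdot DL(s\zeta)$ is defined for all $s$, tends to $+\infty$ as $s\to+\infty$, and satisfies $r'(s)=a(DL(s\zeta),\zeta)$.
Since $1/r$ stays positive for large $s$, we have $\liminf_{s\to\infty}r'/r^2=0$.
So there are points $q_k$ with $r_k:=q_k\cdot\zeta\to\infty$ and $|\zeta|_{q_k}=o(r_k)$. Put
$$
p_k=(p\cdot\xi)\xi+r_k\zeta,\qquad\mu_k=\frac{(p-p')\cdot\xi}{r_k-p'\cdot\zeta}=O(1/r_k).
$$
Then $p_k-p\perp\xi$, $\ p_k-q_k\perp\zeta$ and $p_k-p'\perp\xi-\mu_k\zeta$. Three applications of \eqref{norms} give
$$
\kappa|\xi|_p\le\sqrt\kappa\,|\xi|_{p_k}\le\sqrt\kappa\,\big(|\xi-\mu_k\zeta|_{p_k}+|\mu_k|\,|\zeta|_{p_k}\big)\le|\xi-\mu_k\zeta|_{p'}+|\mu_k|\,|\zeta|_{q_k}.
$$
The right-hand side tends to $|\xi|_{p'}$. Hence $\kappa^2a(p,\xi)\le a(p',\xi)$ for all $p,p',\xi$, that is, $\kappa^2\le\rho$. \qed

\section{Semiconcave envelopes}\label{SecEnv}

We first prove a comparison principle. The equation depends on the gradient through a function that is only continuous, so we use the forward semigroup to make supersolutions strict.

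\begin{proposition}\label{Comp}
If $w$ is a Lipschitz subsolution and $v$ is a Lipschitz supersolution of \eqref{obst}, then $w\le v$.
\end{proposition}

\begin{proof}
\emph{Step 1: $w-v$ is bounded above.}
For each $y$, the function $w-\phi_{2T,y}$ attains its maximum at some $x$. By \eqref{phi} and the subsolution property, $w(x)\le u_T(x)$.
Hence $S_{2T}^-w\le S_{2T}^-u_T$, and Property \ref{Basic}(a) gives $w\le u_T+C\le v+C$.

\emph{Step 2: a strict supersolution.}
Let $0<\eps<T$, $t=T-\eps/2$ and $v_\eps=S_\eps^+v$. We claim that for every $x$ there is $y$ such that $v_\eps-\phi_{t+\eps,y}$ has a local maximum at $x$.

Let $v_\eps(x)=v(z)+\phi_{\eps,z}(x)$. Then $v$ is touched from below at $z$ by the function $z'\mapsto v_\eps(x)-\phi_{\eps,z'}(x)$. So $v$ is differentiable at $z$, and $x=z+\eps H_p(p)$ with $p=Dv(z)$.
Put $y=z-tH_p(p)$. Apply Proposition \ref{Local} with $K=\{p\}$ and a time in $(t,T)$. It shows that $v\le k+\phi_{t,y}$ near $z$, with equality at $z$, for some constant $k$.
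For $x'$ near $x$, the point $z'=y+\frac t{t+\eps}(x'-y)$ is near $z$. By \eqref{triangle},
$$v_\eps(x')\le v(z')+\phi_{\eps,z'}(x')\le k+\phi_{t+\eps,y}(x'),$$
with equality at $x'=x$. This proves the claim. Note also that $D\phi_{t+\eps,y}(x)=p$ and $|p|\le\Lip(v)$.

\emph{Step 3: conclusion.}
Let $\omega(x)=(1+|x|^2)^{1/2}$ and $\delta>0$. By Step 1, $w-v_\eps-\delta\omega$ attains its maximum at some $x$.
With $y$ and $p$ as in Step 2, put $\varphi=\phi_{t+\eps,y}+\delta\omega$. Then $w-\varphi$ has a local maximum at $x$, and
$$|D\varphi(x)-p|\le\delta,\qquad D^2\varphi(x)\le\frac{A(p)}{T+\eps/2}+\delta I.$$
On compact sets, $A$ is uniformly continuous and uniformly positive. So $D^2\varphi(x)<A(D\varphi(x))/T$ once $\delta$ is small in terms of $\eps$ and $\Lip(v)$.
Then $w(x)\le u_T(x)\le v(x)\le v_\eps(x)+C\eps$. It follows that $w-v_\eps-\delta\omega\le C\eps$ everywhere. Let $\delta\to0$, and then $\eps\to0$.
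\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Uniqueness follows from Proposition \ref{Comp}. For existence we use Perron's method.
Let $u_T\in\Lip_K$ with $K$ compact and convex, and let $v$ be the infimum of the family of all $w\in\VV_T$ with $w\ge u_T$. This family contains $S_T^+S_T^-u_T$.
With $w$, it contains $w(\cdot-h)+\sigma_K(h)$ for every $h$. Hence $v\in\Lip_K$.
A continuous infimum of supersolutions is a supersolution \cite[Lemma 4.2]{CIL}, so $v\in\VV_T$.

Suppose that $v$ is not a subsolution. Then some $\varphi\in C^2$ touches $v$ from above at a point $x_0$ where $v>u_T$ and $D^2\varphi<A(D\varphi)/T$.
Adding a small multiple of $|x-x_0|^2$, we may assume that the contact is strict.
Choose a ball $B$ centered at $x_0$ such that $\varphi>u_T$ and $D^2\varphi<A(D\varphi)/T$ on $\overline B$, and $\varphi>v$ on $\partial B$.
For small $\delta>0$, the function equal to $\min\{v,\varphi-\delta\}$ in $B$ and to $v$ outside $B$ belongs to the family. It is smaller than $v$ at $x_0$, which is a contradiction.

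(ii) The upper bound holds because $S_T^+S_T^-u_T$ belongs to the family.
If $v$ is differentiable, then $v\in\RR_T$ by Corollary \ref{CorC1}, and Property \ref{Basic}(b) gives equality.
If $u_T\in\Lip_P$, we may take $K\subset P$. Then $v\in\RR_\tau$ by Theorem \ref{T1}(i), and Property \ref{Basic}(b) gives \eqref{lower}.

(iii) Take $u\in(\RR_T^{\rm loc}\cap\Lip_P)\setminus\RR_\tau$ from Theorem \ref{T1}(ii). Then $E_Tu=u$, while $S_\tau^+S_\tau^-u>u$ at some point.
Both operators preserve order and commute with the addition of constants, so they do not increase uniform distances.
Hence \eqref{lower} also fails for a sufficiently fine mollification of $u$, which belongs to $C^\infty(\R^n)\cap\Lip_P$.
\end{proof}

\section{Space-dependent Hamiltonians}\label{SecX}

In this section we assume \eqref{CondHx} and $n\ge2$.
The Lagrangian is $M$-Lipschitz in $x$. So $c(y,x)$ is superlinear in each variable when the other stays bounded, and minimizing sequences of curves remain in compact sets.
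The classical theory \cite[Chapter 6]{CS} therefore applies and gives the following facts.
\begin{itemize}
\item The function $c$ is locally Lipschitz.
\item Minimizers exist and are projections of solutions of the Hamiltonian system.
\item The final momentum of a minimizer belongs to $D^+c(y,\cdot)(x)$. The opposite of its initial momentum belongs to $D^+c(\cdot,x)(y)$.
\end{itemize}
The Hamiltonian flow is complete. Indeed, $|H_x|\le M$, and by convexity $H_p$ grows at most linearly in $x$ for bounded $p$.

Translating curves gives $|c(y+h,x+h)-c(y,x)|\le MT|h|$.
Hence $S_T^+$ and $S_T^-u:=\max_x[u(x)-c(\cdot,x)]$ preserve $\Lip(\R^n)$, and
\begin{equation}\label{wall}
S_T^+\ell-\ell\ \text{ is $MT$-Lipschitz for every affine function }\ell.
\end{equation}
A Lipschitz function $u$ is reachable if and only if it is an infimum of functions $c(y,\cdot)+k$, with $k$ constant. Indeed, $u\le c(y,\cdot)+k$ implies $u\le S_T^+S_T^-u\le c(y,\cdot)+k$.

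\begin{lemma}\label{Quasi}
If $\RR_T^{\rm loc}=\RR_T$, then for all $y_0,y_1$ the function $d=c(y_0,\cdot)-c(y_1,\cdot)$ has the form $F(\zeta\cdot x)$, with $\zeta\neq0$ and $F$ locally Lipschitz.
\end{lemma}

\begin{proof}
We first show that $d$ is quasi-concave. Otherwise there are $m\in\R$ and a point $x_3$ inside a segment $[x_1,x_2]$ such that
$$d(x_3)<m<\min\{d(x_1),d(x_2)\}.$$
Choose an open rectangular box $Q=\{\ell_j>0,\ 1\le j\le2n\}$, with $\ell_j$ affine, that contains the segment and has an axis along it.
Take $Q$ so thin that $d<m$ on its closed cross-section through $x_3$.
This cross-section divides $Q$ into two open boxes. Let $Q_1$ be the one containing $x_1$.

Put $g=c(y_1,\cdot)+m$. For $r>0$ let $w_j=S_T^+(r\ell_j)+k_j$, with the constants $k_j$ chosen so that
$$(w_j-r\ell_j)(x_3)=\min_{\overline Q}g-MT\operatorname{diam}Q-1.$$
By \eqref{wall}, on $\overline Q$ the functions $w_j-r\ell_j$ are smaller than $g$ and bounded independently of $r$.
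So $\min_jw_j<g$ on $\partial Q$. For large $r$ we also have $\min_jw_j>g$ at $x_1$ and $x_2$, and $\min_jw_j\to-\infty$ at infinity.

Let $f=\min\{c(y_0,\cdot),w_1,\dots,w_{2n}\}$. Both $f$ and $\min\{f,g\}$ equal $\min_jw_j$ outside a compact set. Hence they are Lipschitz and reachable.
Moreover, $f<g$ on $\partial Q_1$, and $f>g$ at $x_1$ and $x_2$.
The function $u$ equal to $\min\{f,g\}$ in $Q_1$ and to $f$ elsewhere therefore lies in $\RR_T^{\rm loc}=\RR_T$.

Near $x_1$ we have $u=g$. Pick a point $x$ in this neighbourhood at which $g$ is differentiable, and pick $y$ such that $u-c(y,\cdot)$ has a global maximum at $x$.
Then $D^+c(y,\cdot)(x)\subset\{Dg(x)\}$. So the minimizers from $y$ to $x$ and from $y_1$ to $x$ have the same final momentum.
Uniqueness for the Hamiltonian system gives $y=y_1$. Thus $u\le g$ everywhere, which is false at $x_2$.

Exchanging $y_0$ and $y_1$ shows that $-d$ is also quasi-concave.
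For $\inf d<m<\sup d$, the sets $\{d>m\}$ and $\{d\le m\}$ are then nonempty, complementary and convex, so they are half-spaces.
Nested half-spaces have parallel boundaries, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
\emph{Step 1: (i) implies (ii).}
Put $d_y=c(y,\cdot)-c(0,\cdot)$. Suppose that $d_{y_1}=F_1(\zeta_1\cdot x)$ is not constant.
There is $y_2$ such that $d_{y_2}$ is not a function of $\zeta_1\cdot x$.
Otherwise the difference of any two reachable targets would be constant along $\zeta_1^\perp$. By \eqref{wall}, this is false for $S_T^+\ell-S_T^+0$ when $\ell$ is steep in a direction of $\zeta_1^\perp$.
So $d_{y_2}=F_2(\zeta_2\cdot x)$, with $F_2$ nonconstant and $\zeta_1,\zeta_2$ linearly independent.

By Lemma \ref{Quasi}, $d_{y_1}-d_{y_2}$ is invariant under the translations in some hyperplane. This hyperplane contains a vector $h$ that is not orthogonal to both $\zeta_1$ and $\zeta_2$.
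Differentiating along $h$ gives
$$(h\cdot\zeta_1)F_1'(s)=(h\cdot\zeta_2)F_2'(t)\qquad\text{for a.e. }(s,t)\in\R^2.$$
Since $F_2$ is not constant, $h\cdot\zeta_1\ne0$. Hence $F_1'$ is constant, and $d_{y_1}$ is affine.

\emph{Step 2: (ii) implies (iii), and (iii) implies (i).}
Let $\alpha=c(0,\cdot)$, and let $b(y)$ be the gradient of the affine function $d_y$. The map $b$ is continuous.
Fix a point $x_0$ where $\alpha$ is differentiable. The minimizer from $y$ to $x_0$ has final momentum $D\alpha(x_0)+b(y)$.
So the Hamiltonian flow provides a continuous left inverse of $b$, defined on all of $\R^n$.
Thus $b$ is injective and has closed range. By invariance of domain, $b$ is onto.
The functions $d_y+k$ are therefore all the affine functions, and (iii) follows.
Finally, (iii) implies (i) because concavity is a local property.

\emph{Step 3: the case $H=\frac12|p|^2+V(x)$.}
Here $c(y,x)=|x-y|^2/(2T)+e(y,x)$, where
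$$
e(y,x)=\min_{\omega(0)=\omega(T)=0}\int_0^T\Big[\tfrac12|\dot\omega|^2-V\big(y+\tfrac sT(x-y)+\omega\big)\Big]ds .
$$
The function $e$ is symmetric and globally Lipschitz.
If $V$ is affine, then $e$ is affine, and (ii) holds.

Conversely, assume (ii). Then $e(y,\cdot)-e(0,\cdot)$ is affine and bounded, hence constant. So $e(y,x)=e_0(x)+e_0(y)$ for a Lipschitz function $e_0$. Write $\nu=De_0$.
If $e_0$ is differentiable at $x$ and $y$, the minimizer from $y$ to $x$ has initial velocity $(x-y)/T-\nu(y)$ and final velocity $(x-y)/T+\nu(x)$.
Conservation of energy gives
\begin{equation}\label{energy}
\frac{(x-y)\cdot(\nu(x)+\nu(y))}T+U(x)-U(y)=0,\qquad U:=V+\tfrac12|\nu|^2.
\end{equation}
Subtract the same identity at another point $y'$. We find that
$$x\cdot(\nu(y)-\nu(y'))-(y-y')\cdot\nu(x)$$
does not depend on $x$. Since $\nu$ is bounded, $\nu(y)=\nu(y')$. So $\nu$ is constant, and \eqref{energy} shows that $V$ is affine.
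\end{proof}

\section{Conclusions and perspectives}\label{SecConcl}

For Hamiltonians satisfying \eqref{CondH}, we have proved the chain
$$\CC_T\subset\RR_T\subset\RR_T^{\rm loc}\subset\VV_T\subset\CC_{\kappa T},\qquad\kappa=\kappa(\R^n),$$
where the last inclusion is meant for $\kappa>0$ and the constant is optimal.
The first four classes coincide exactly in the two cases treated in \cite{EZ}, namely $n=1$ and quadratic $H$. In all other cases $\RR_T$ has no local description, so a global criterion such as that of \cite{EZ2} cannot be avoided.

On compact manifolds, Cannarsa, Cheng and Hong \cite{CCH} compare the time $\tau_1$ during which the backward solution stays regular with the maximal reachability time $\tau_2$, and show that $\tau_1\le\tau_2$.
In the Euclidean setting, Theorem \ref{T1} gives the reverse estimate $\tau_1\ge\kappa\tau_2$ with the best constant.

For space-dependent Hamiltonians our results are less complete. Theorem \ref{T5} decides when a local criterion exists, but we have not computed the optimal time when there is none.
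The theorem also requires $H_x$ to be bounded, which excludes nonconstant Riemannian metrics.
Some assumption of this kind is needed: a smooth bi-Lipschitz change of variables in the quadratic case keeps reachability local, and turns the criterion into semiconcavity in other coordinates.
We leave open the classification of general Tonelli Hamiltonians for which reachability is local.

\end{document}
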